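# Subtree Modes with One Counter per Color

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou et al. proved that the most frequent leaf color in every subtree of an $N$-node tree can be computed in $O(N)$ time. Their proof builds an auxiliary tree for each color, using a general data structure for lowest common ancestors. We give a short proof that needs neither ingredient and invokes no earlier result. After computing subtree sizes, the algorithm makes one depth-first traversal, keeping a single counter for each color.

## 1. Introduction

Let $T$ be a rooted tree with $N$ nodes whose leaves have colors in $\{0,\dots,\Delta-1\}$. A node is *below* $v$ if it lies in the subtree of $v$, which includes $v$ itself. Let $n_c(v)$ be the number of leaves of color $c$ below $v$, and let $f(v)=\max_c n_c(v)$. A *mode* of $v$ is a color $c$ with $n_c(v)=f(v)$.

**Theorem** (Zhou et al. [1, Theorem 1]). *A mode of $v$ and its frequency $f(v)$ can be computed for all nodes $v$ in $O(N)$ total time and space. Storing them gives a data structure that answers subtree mode queries in $O(1)$ time.*

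As in [1, Section 4], we take $\Delta\le N$. (Colors from a range of size $N^{O(1)}$ can first be renamed by radix sort.) The tree is arbitrary and may have nodes with one child. Our algorithm is deterministic and the bounds are worst-case. It runs on a RAM with $O(\log N)$-bit words, using only addition, subtraction, comparison and array access.

### Previous work

The folklore small-to-large method takes $O(N\log N)$ time. The only linear-time proof I know is that of [1], whose algorithm is also used in the recent work [2] on the dynamic problem. It has five stages:

1. Contract the unary paths of $T$.
2. Build a constant-time lowest common ancestor (LCA) structure [3].
3. For each color, construct the tree induced by its leaves, together with a map into $T$, using the algorithm of Kasai et al. [4].
4. Count leaves in each of these trees.
5. Merge the counts in a traversal of $T$.

Stage 2 itself uses an Euler tour, a block decomposition, a sparse table, and lookup tables for all block types. Other standard linear-time LCA methods use bitwise encodings [5] or treat very small subtrees separately [6, 7].

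### What is new

The contribution is a simpler proof of the same theorem. It makes two independent simplifications.

* **No auxiliary trees (Section 2).** One rule replaces stages 1, 3 and 4. At a leaf of color $c$, deposit the counter of $c$ at the LCA of this leaf and the previous leaf of color $c$, and restart the counter at 1. On leaving a node, add its deposits back to their counters. For a reader who accepts constant-time LCA queries as given, as [1] does, Section 2 is the whole proof.

* **No general LCA structure (Section 3).** Every query involves the leaf currently being visited. If a largest child is always visited first, two arrays of length $O(\log N)$ narrow the answer down to three candidates.

Several ideas are borrowed. Hui [8] used the LCAs of consecutive leaves of one color to count distinct colors. The observation that a mode is either inherited from a child or occurs below two children is from [1]. Heavy and light children, and the counting argument in Lemma 2, are standard [9].

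Indexing a table of ancestors by the logarithm of the difference of two traversal numbers is due to Gabow [10, Section 2]. His basic structure pads the numbering with gaps and stores a table at every node, at cost $O(N\log N)$. Here the heavy siblings supply the gaps, and one table serves the whole traversal.

## 2. Counting by deposits

Traverse $T$ depth-first, and identify the leaves with the numbers $1,\dots,n$ in the order visited. The leaves below any node form an interval. In this section the order of the children does not matter.

The variable $j$ counts the leaves seen so far. Each color $c$ has a counter `cnt[c]` and a most recent leaf `last[c]`. All of these start at 0. Each node $v$ has a list `box[v]`, initially empty, and a (frequency, color) pair `best[v]`, initially $(0,0)$. Such pairs are compared lexicographically. We call `Visit` on the root.

```
Visit(v):
1   if v is a leaf, of color c:
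2       j ← j + 1
3       if last[c] > 0: put (cnt[c], c) into box[lca(last[c], j)]
4       last[c] ← j;  cnt[c] ← 1;  best[v] ← (1, c)
5   for each child u of v:
6       Visit(u);  best[v] ← max(best[v], best[u])
7   while box[v] is not empty:
8       remove a pair (x, c) from box[v];  cnt[c] ← cnt[c] + x
9       best[v] ← max(best[v], (cnt[c], c))
```

Line 3 makes a *deposit*, and line 8 *collects* it. A deposit goes to a proper ancestor of the current leaf. That ancestor has not yet reached line 7, so it will collect the deposit before its visit ends.

**Lemma 1.** *When `Visit(v)` ends:*

*(a) `cnt[c]` equals $n_c(v)$ for every color $c$ that occurs below $v$;*

*(b) `best[v]` equals $(f(v),c)$ for some mode $c$ of $v$.*

*Proof.* (a) Let $j_1<\dots<j_m$ be the leaves of color $c$ below $v$. The LCA of two leaves is below $v$ exactly when both leaves are. Hence the deposits of color $c$ that go into boxes below $v$ are exactly those made at $j_2,\dots,j_m$. Consider the quantity

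$$\Phi=\mathtt{cnt}[c]+(\text{total amount of color } c \text{ currently in the boxes below } v).$$

Just after leaf $j_1$ is processed, $\Phi=1$. Each of $j_2,\dots,j_m$ moves the counter's value into a box below $v$ and sets the counter to 1, which raises $\Phi$ by 1. During `Visit(v)`, deposits are collected only from boxes below $v$, and this leaves $\Phi$ unchanged. So $\Phi=m$ when the visit ends. All boxes below $v$ are then empty, so `cnt[c]` equals $m=n_c(v)$.

(b) We use induction on the height of $v$. Line 4 handles leaves, so let $v$ be internal.

Every pair $(y,c)$ offered to `best[v]` satisfies $y\le n_c(v)$. In line 6 this holds by induction. In line 9 it holds because $c$ occurs below $v$, and `cnt[c]` only grows during the loop, ending at $n_c(v)$ by (a). It therefore suffices to show that some offered pair has $y\ge f(v)$.

Let $c$ be a mode of $v$. If all leaves of color $c$ below $v$ lie below one child $u$, then $f(u)\ge f(v)$, and line 6 offers such a pair. Otherwise, two consecutive leaves of color $c$ lie below different children of $v$, so `box[v]` receives a deposit of color $c$. When the last deposit of color $c$ in this box is collected, line 9 offers $(n_c(v),c)=(f(v),c)$, by (a). ∎

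Each leaf makes at most one deposit, and each deposit is collected once. The traversal thus takes $O(N)$ time and space, apart from fewer than $n$ calls to `lca`.

## 3. Finding the right box

Let $|v|$ be the number of leaves below $v$, and write $\lg x=\lfloor\log_2x\rfloor$. At each internal node, choose one child with the most leaves, call it *heavy*, and **visit it first**. The other children are *light*. The root is neither.

Let $u_1,\dots,u_t$ be the light nodes on the path from the root to the current node, listed from the top down. A light node has at most half as many leaves as its parent, so

$$|u_{s+1}|\le |u_s|/2. \tag{1}$$

We maintain two short arrays:

* $P[s]$ is the parent of $u_s$, for $1\le s\le t$.
* $D[k]$ is the number of indices $s$ with $|u_s|\ge 2^k$, for $0\le k\le\lg n$. In particular, $D[0]=t$.

We also record `first[v]`, the first leaf below $v$. Initially $D$ is zero, and the updates are as follows.

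```
on entering v:  first[v] ← j + 1
                if v is light:
                    add 1 to each of D[0], ..., D[lg |v|]
                    P[D[0]] ← parent of v

on leaving v:   if v is light:
                    subtract 1 from each of D[0], ..., D[lg |v|]
```

**Lemma 2.** *These updates take $O(N)$ time in total.*

*Proof.* By (1), no light node with $\lg|v|=k$ lies below another one. Such nodes have disjoint sets of at least $2^k$ leaves, so there are at most $n/2^k$ of them. The number of increments to $D$ is therefore at most $\sum_{k\ge0}(k+1)\,n/2^k=4n$, and likewise for decrements. ∎

Line 3 of `Visit` asks for the LCA of the current leaf $j$ and an earlier leaf $i$. We compute it as follows.

```
lca(i, j):
    s ← min(D[lg(j − i)] + 1, D[0])
    while first[P[s]] > i:  s ← s − 1
    return P[s]
```

**Lemma 3.** *If $j$ is the current leaf and $1\le i<j$, this procedure returns the LCA of $i$ and $j$ after at most two decrements.*

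*Proof.* Let $w$ be the LCA. The child of $w$ containing $j$ is visited after the child containing $i$, so it is light. Thus it is $u_r$ for some $r\le t$, and $w=P[r]$.

Since $i$ is below $w$, we have $\mathtt{first}[P[r]]\le i$. For $r<s\le t$, the node $P[s]$ is below $u_r$, all of whose leaves come after $i$, so $\mathtt{first}[P[s]]>i$. Hence the loop stops at $r$ if it starts anywhere in $[r,t]$.

Put $k=\lg(j-i)$, so that $2^k\le j-i<2^{k+1}$. We claim that

$$r-1\le D[k]\le r+1. \tag{2}$$

For the lower bound, each of $u_1,\dots,u_{r-1}$ has both $i$ and $j$ below it. Each therefore has more than $j-i\ge2^k$ leaves.

The upper bound is trivial if $t\le r+1$, so suppose that $t\ge r+2$. The heavy sibling of $u_{r+1}$ is below $u_r$ and is visited before $u_{r+1}$. All its leaves therefore lie strictly between $i$ and $j$, and there are at least $|u_{r+1}|$ of them. So $|u_{r+1}|<j-i<2^{k+1}$. By (1), $|u_s|<2^k$ for all $s\ge r+2$. This proves (2).

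By (2), the starting index $\min(D[k]+1,\,t)$ lies in $[r,t]$ and is at most $r+2$. ∎

**Proof of the Theorem.** In $O(N)$ time, initialize the arrays, compute all sizes $|v|$ bottom-up, choose the heavy children, and tabulate $\lg 1,\dots,\lg n$. Then run `Visit` on the root, taking heavy children first and making the updates above. By Lemma 1, `best[v]` holds $f(v)$ and a mode of $v$, for every $v$. The updates take $O(N)$ time by Lemma 2, and each call to `lca` takes $O(1)$ time by Lemma 3. The total time and space are $O(N)$. A query at $v$ returns `best[v]`. ∎
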